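\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{hypo}{Assumption}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{corr}[lemm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Upper envelopes in an i.i.d. environment]{Upper envelopes of random walks and diffusions in an arbitrary i.i.d. environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh proved a law of the iterated logarithm for a diffusion whose potential is a random walk attracted to a stable law. We remove the hypothesis on the potential: for every i.i.d. environment, recurrent or transient, the modulus of the diffusion obeys a law of the iterated logarithm with constant one. The one-sided law holds whenever the probability that the potential is positive stays away from $1$, and it fails for some recurrent environments without this property. When this probability also stays away from $0$, a series test determines all the upper functions. In particular, the upper-class test of Hu and Shi extends to asymptotically stable and to symmetric potentials. All the results hold for the random walk in random environment as well.
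\end{abstract}
\maketitle

\noindent{\bf Key words.} Random environment, iterated logarithm law, integral test, Harris inequality.

\smallskip
\noindent{\bf MSC 2020.} 60K37, 60J60, 60F15, 60G50.

\section{Introduction}

Let $\xi=(\xi_x)_{x\in\Z}$ be i.i.d. real random variables, and define the potential $V$ by $V_0=0$ and $V_x-V_{x-1}=\xi_x$. Given $\xi$, let $Z$ be the Markov chain on $\Z$ that moves from $x$ to $x+1$ with probability $\omega_x=1/(1+e^{\xi_x})$, and to $x-1$ otherwise. Let $X$ be the diffusion with generator
\[
\frac12e^{V_{\lfloor x\rfloor}}\frac{d}{dx}\Big(e^{-V_{\lfloor x\rfloor}}\frac{d}{dx}\Big).
\]
Both start from $0$. We write $P_\xi^x$ for the quenched law started from $x$, $P_\xi=P_\xi^0$, and $\P$ for the annealed law. In all statements, \emph{$Y$ stands for either $X$ or $Z$}. The $k$-fold logarithm is $\log_k$, and ``i.o.'' means ``at arbitrarily large times''.

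These processes go back to Solomon \cite{So}, Sinai \cite{Sinai}, Schumacher \cite{Sc} and Brox \cite{Br}. For potentials close to a Brownian motion, Hu and Shi \cite{HS} found the law of the iterated logarithm and the integral test behind it. Singh \cite{Si} treated the \emph{asymptotically stable case}. This means that $V_n/a(n)$ converges in law to $S_1$, where $S$ is a strictly stable process of index $\alpha\in(0,2]$, the density of $S_1$ is positive on $\R$, and $a$ is continuous and increasing. For a process $W$, put $W^\#_t=\sup_{0\le u\le v\le t}(W_v-W_u)$. Theorem 1 of \cite{Si} states that, almost surely,
\begin{equation}\label{singh}
\limsup_{t\to\infty}\frac{X_t}{a^{-1}(\log t)\log_3t}=\frac1{K^\#},
\end{equation}
where $K^\#=-\lim_t t^{-1}\log\P(S_t^\#\le1)\in(0,\infty)$. Later work includes a law of the iterated logarithm in a drifted Brownian potential \cite{De}, a functional law for Sinai's walk \cite{CV}, and almost sure bounds in perturbed stable environments \cite{HMW}. Each of these results assumes a particular scaling behavior of the potential. As far as we know, \eqref{singh} is still the sharpest result on upper functions in the heavy-tailed recurrent case.

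We extend \eqref{singh} to all environments, and we sharpen it to an integral test. Let $T_n$ be the hitting time of $n$ by $Z$. For $\theta>0$, the limits
\[
\Lambda_\pm(\theta)=-\lim_{n\to\infty}\frac1n\log\E\,e^{-\theta T_{\pm n}}\in[\theta,\infty)
\]
always exist (Proposition \ref{laplace}). Set
\[
m_\pm(t)=\frac1{\Lambda_\pm(1/t)},\qquad L_\pm(t)=\log_2\big(e^e+m_\pm(t)\big),
\]
\[
\psi_\pm(t)=\inf_{\theta>0}\frac{\theta t+L_\pm(t)}{\Lambda_\pm(\theta)},\qquad \psi=\max(\psi_+,\psi_-).
\]
The one-sided results use one or both of the following conditions.

\begin{hypo}\label{A1} $\limsup_{n\to\infty}\P(V_n>0)<1$.\end{hypo}
\begin{hypo}\label{A2} $\liminf_{n\to\infty}\P(V_n>0)>0$.\end{hypo}

Both hold in the asymptotically stable case. They also hold for every symmetric law other than $\delta_0$, however heavy or irregular its tails.

\begin{theo}\label{T1}
\textup{(i)} For every law of $\xi_0$,
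\[
\limsup_{t\to\infty}\frac{|Y_t|}{\psi(t)}=1\qquad\text{a.s.}
\]
\textup{(ii)} Under Assumption \ref{A1}, $\limsup_{t\to\infty}Y_t/\psi_+(t)=1$ a.s.
\end{theo}

When $\xi_0=0$ we have $\Lambda_\pm(\theta)\sim\sqrt{2\theta}$ as $\theta\to0$, and this is Khinchin's law. The other cases covered include ballistic walks, transient walks with zero speed, and recurrent walks whose potential has no scaling limit. Recurrence is not a substitute for Assumption \ref{A1} in part (ii).

\begin{theo}\label{T2}
There is a law of $\xi_0$ for which $Y$ is recurrent and $\limsup_{t\to\infty}Y_t/\psi_+(t)=0$ a.s.
\end{theo}

Under both assumptions, the upper functions can be described exactly, in terms of the potential alone. Let
\[
Q_n(h)=\P(V^\#_n\le h),\qquad \lambda(h)=-\lim_{n\to\infty}\frac1n\log Q_n(h).
\]
The limit exists because $Q_{n+k}\le Q_nQ_k$.

\begin{theo}\label{T3}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Let $\phi:\R_+\to\R_+$ be non-decreasing and unbounded. For large $n$, put $t_n=\inf\{t:\phi(t)\ge n\}$ and $\lambda_n=\lambda(\log t_n)$. Then
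\[
\P\big(Y_t>\phi(t)\text{ i.o.}\big)=\begin{cases}0\\1\end{cases}
\iff\quad\sum_n\Big(\lambda_n+\frac1n\Big)e^{-n\lambda_n}\begin{cases}<\infty\\=\infty.\end{cases}
\]
\end{theo}

The next theorem gives more familiar forms of this criterion.

\begin{theo}\label{T4}
\textup{(i)} Under Assumptions \ref{A1} and \ref{A2},
\[
\limsup_{t\to\infty}\frac{\lambda(\log t)\,Y_t}{\log_2(1/\lambda(\log t))}=1\qquad\text{a.s.}
\]
\textup{(ii)} In the asymptotically stable case, for every non-decreasing $f\ge1$,
\[
\P\Big(Y_t>\frac{f(t)}{\lambda(\log t)}\text{ i.o.}\Big)=\begin{cases}0\\1\end{cases}
\iff\quad\int^\infty\frac{f(t)e^{-f(t)}}{t\log t}\,dt\begin{cases}<\infty\\=\infty.\end{cases}
\]
In particular, $\limsup_{t\to\infty}(\lambda(\log t)Y_t-\log_3t)/\log_4t=2$ a.s.

\noindent\textup{(iii)} If $\xi_0$ has the law of $S_1$, then for every non-decreasing $f>0$,
\[
\P\big(Y_t>f(t)\log^\alpha t\text{ i.o.}\big)=\begin{cases}0\\1\end{cases}
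\iff\quad\int^\infty\frac{f(t)e^{-K^\#f(t)}}{t\log t}\,dt\begin{cases}<\infty\\=\infty.\end{cases}
\]
\end{theo}

In the asymptotically stable case, Singh \cite[Section 2.2]{Si} proved that $\log Q_n(h)\sim-K^\#n/a^{-1}(h)$ when $h$ and $n/a^{-1}(h)$ tend to infinity. Hence
\begin{equation}\label{lam}
\lambda(h)\sim K^\#/a^{-1}(h),
\end{equation}
so that (i) contains \eqref{singh} and (ii) refines it. Part (iii) is the stable counterpart of the test of Hu and Shi.

Our main tool is Proposition \ref{laplace}. It shows that $\E e^{-\theta T_n}$ equals $e^{-n\Lambda_+(\theta)}$ up to a factor independent of $n$, and this factor is bounded uniformly in $\theta$ in the direction of faster travel. This uniformity takes the place of a scaling limit.

Several ideas come from earlier work. Normalizing through a Laplace exponent follows Fristedt and Pruitt \cite{FP}, and exponents of hitting times are standard in the large deviation theory of $Z$; see \cite{CGZ}. The gluing by time reversal in Proposition \ref{mult} is Singh's. The series in Theorem \ref{T3} has the form of the Robbins--Siegmund criterion for partial maxima, and our choice of subsequence is modelled on Klass's work on that problem \cite{K1,K2}.

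Section 2 contains the estimates on the potential and Section 3 those on hitting times. The theorems are proved in Section 4. Section 5 discusses a normalization used in \cite{Si}, an example, and the cases left open.

\section{Fluctuations of the potential}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the law of $\xi_0$ and on parameters declared fixed. We write $u\asymp v$ when $cv\le u\le Cv$.

A function or event is called \emph{decreasing} if it is non-increasing in each $\xi_x$. The Harris inequality (see \cite{EPW}) states that $\E(UU')\ge\E U\,\E U'$ for bounded decreasing $U,U'$. It extends to finite products of non-negative decreasing functions.

\subsection{Exit from a symmetric interval}

Suppose that $\P(\xi_0=0)<1$. For $h\ge1$, put $\sigma_0=0$ and
\[
\sigma_i=\min\{n>\sigma_{i-1}:|V_n-V_{\sigma_{i-1}}|>h\},\qquad \varepsilon(h)=\P(V_{\sigma_1}<0).
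\]
We call $V_{\sigma_i}-V_{\sigma_{i-1}}$ the $i$th \emph{move} at level $h$. We have
\begin{equation}\label{exittime}
\E\sigma_1\le Ch^2.
\end{equation}
This is clear if $\xi_0$ is constant. Otherwise, the concentration bound $\sup_x\P(x\le V_k\le x+1)\le Ck^{-1/2}$ (see \cite{Pe}) shows that, from any starting point, $V$ leaves $[-h,h]$ within $Ch^2$ steps with probability at least $1/2$.

\begin{lemm}\label{exit}
Under Assumption \ref{A1}, $\liminf_{h\to\infty}\varepsilon(h)>0$.
\end{lemm}

\begin{proof}
Choose $\eta>0$ with $\P(V_n>0)\le1-3\eta$ for large $n$, and $K$ with $(1-\eta)^K\le\eta$. Let $n$ be the least integer such that $\P(\sigma_1>n)\le\eta$. It tends to infinity with $h$. Since $\P(\sigma_1<n)\le1-\eta$, we have $\P(\sigma_K<n)\le\eta$. If the first $K$ moves are positive and $\sigma_1\le n\le\sigma_K$, then $V_n>0$. Thus $1-3\eta\ge1-2\eta-K\varepsilon(h)$ for large $h$.
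\end{proof}

\subsection{The largest rise of $V$}

Assumptions \ref{A1} and \ref{A2} are in force in this subsection. Then $\xi_0$ takes both signs, so $0<\lambda(h)<\infty$ for $h\ge0$.

\begin{prop}\label{mult}
For all large $h$ and all $n\ge0$,
\[
e^{-n\lambda(h)}\le Q_n(h)\le Ce^{-n\lambda(h)}.
\]
Moreover, $\lambda(h)$ decreases to $0$ as $h\to\infty$.
\end{prop}

\begin{proof}
The lower bound follows from submultiplicativity. Suppose that $V^\#_n\le h$ and that $V$ enters $(-\infty,-h/2)$ before $(h/2,\infty)$. Then $\max_{0\le i\le n}V_i\le h/2$. Both events are decreasing, so
\[
\P\Big(V_n^\#\le h,\ \max_{0\le i\le n}V_i\le h/2\Big)\ge\varepsilon(h/2)Q_n(h).
\]
Reversing the order of the increments gives the same bound with $V_n-\min_{0\le i\le n}V_i$ in place of the maximum. A path of this second kind, followed by one of the first kind, has no rise larger than $h$. Therefore $Q_{n+k}\ge\varepsilon(h/2)^2Q_nQ_k$. The sequence $\varepsilon(h/2)^2Q_n(h)$ is thus supermultiplicative, hence at most $e^{-n\lambda(h)}$. Lemma \ref{exit} gives the upper bound. Letting $h\to\infty$ in it yields $\limsup_h\lambda(h)\le C/n$ for every $n$.
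\end{proof}

\begin{lemm}\label{smooth}
There is $\gamma\in(0,1)$ such that, for $z\in\R$, $w\ge0$, $n\ge0$ and $k\ge2$,
\[
Q_{n+k}(z+w)\le Q_n(z)+C(1+w)k^{-\gamma}.
\]
\end{lemm}

\begin{proof}
Let $\tau_w=\min\{i\ge1:V_i>w\}$. Apply the Markov property at the first time that $V$ exceeds its running minimum by more than $z$. This gives
\[
Q_{n+k}(z+w)\le Q_n(z)+\P(\tau_w>k).
\]
Choose $\gamma$ with $\P(V_i>0)\ge\gamma$ for large $i$. By Sparre Andersen's identity \cite[XII.7]{Fe}, for $0<s<1$,
\[
\sum_{i\ge0}s^i\P(\tau_0>i)=\exp\Big(\sum_{i\ge1}\frac{s^i}i\P(V_i\le0)\Big)\le C(1-s)^{\gamma-1}.
\]
Taking $s=1-1/k$ gives $\E(\tau_0\wedge k)\le Ck^{1-\gamma}$. The mean number of ascending ladder steps needed to pass $w$ is at most $C(1+w)$. By Wald's identity, $\E(\tau_w\wedge k)\le C(1+w)k^{1-\gamma}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Stable increments}

\begin{prop}\label{stable}
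If $\xi_0$ has the law of $S_1$, then
\[
\lambda(h)=K^\#h^{-\alpha}\big(1+O(1/\log h)\big).
\]
\end{prop}

\begin{proof}
Take $V_n=S_n$. Since $V_n^\#\le S_n^\#$, scaling gives $\lambda(h)\le K^\#h^{-\alpha}$. It also gives $\P(S_t^\#\le1)\le Q_{\lfloor th^\alpha\rfloor}(h)$. Letting $h\to\infty$ and using Proposition \ref{mult} and \eqref{lam}, we get $\P(S_t^\#\le1)\le Ce^{-K^\#t}$.

Call $[i,i+1]$ bad if it contains $s_1<s_2<s_3$ with $|S_{s_2}-S_{s_1}|>w$ and $|S_{s_3}-S_{s_2}|>w$. By the Markov property at the first time that $|S-S_i|>w/2$, this has probability at most $\P(\sup_{[0,1]}|S|>w/2)^2\le Cw^{-2\alpha}$.

In an interval that is not bad, every value of $S$ is within $w$ of its value at one of the endpoints. Also, if $s<s'$ both lie in this interval and $S_{s'}-S_s>w$, then $|S_s-S_i|\le w$ and $|S_{i+1}-S_{s'}|\le w$. So $S_n^\#\le V_n^\#+2w$ unless $[0,n]$ contains a bad interval. It follows that
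\[
e^{-n\lambda(h)}\le Q_n(h)\le C\exp\big(-K^\#n(h+2w)^{-\alpha}\big)+Cnw^{-2\alpha}.
\]
For $w=h^{3/4}$ and $n=\lfloor\alpha h^\alpha\log h/(4K^\#)\rfloor$, the right side is at most $Ch^{-\alpha/4}$. Taking logarithms gives the lower bound on $\lambda(h)$.
\end{proof}

\section{Behavior of the hitting times}

The law of $\xi_0$ is arbitrary in this section, unless stated otherwise. The process $-Z$ is the walk in the environment $(-\xi_{-x})_x$, so every statement has a mirror image.

\subsection{Monotonicity and a zero-one law}

Attach independent uniform variables $U_{x,k}$ to the space-time points, and let the walk step right from $(x,k)$ when $U_{x,k}\le\omega_x$. Two walks with the same starting point cannot cross without meeting. Lowering the $\xi_x$ therefore raises the whole path. Hence the quenched expectation of a non-decreasing functional of the path is decreasing. The comparison also applies to reflection at $x$, which corresponds to $\xi_x=\pm\infty$.

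Let $H_n$ be the hitting time of $n\geq 1$ by the walk reflected to the right at $0$. Its quenched law depends only on $\xi_1,\dots,\xi_{n-1}$, and $\P(T_n\le t)\le\P(H_n\le t)$. Inserting a reflection at $n$ after time $T_n$ gives
\begin{equation}\label{pair}
\P(T_n\le t,\ T_{n+k}\le t')\le\P(T_n\le t)\,\P(H_k\le t').
\end{equation}

\begin{lemm}\label{01}
Let $\mathcal E$ be a measurable set of paths that is invariant under the time shift and under translations of $\Z$. Then $\P(Z\in\mathcal E)\in\{0,1\}$.
\end{lemm}

\begin{proof}
The function $x\mapsto P_\xi^x(\mathcal E)$ is bounded and harmonic, so its increments are proportional to $e^{V_x}$. We have $\sum_{x\in\Z}e^{V_x}=\infty$ a.s., because if $V_n\to-\infty$ a.s., then $V_{-n}\to+\infty$ a.s. The function is therefore constant. By L\'evy's zero-one law, its value is $0$ or $1$. This value is invariant under shifts of $\xi$, so it is deterministic by ergodicity.
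\end{proof}

\subsection{Uniform bounds on Laplace transforms}

Fix $\theta>0$ and kill the walk at an independent exponential time of rate $\theta$. For $x\ne y$, let $F_\xi(x,y)=E^x_\xi e^{-\theta T_y}$ be the probability of reaching $y$ alive from $x$. Let $G_\xi(x,y)\ge F_\xi(x,y)$ be the same probability for the walk reflected at $x$ towards $y$. When $x<y$, the functions $F_\xi(x,y)$, $G_\xi(x,y)$, $1-F_\xi(y,x)$ and $1-G_\xi(y,x)$ are decreasing. Put
\[
F_n^\pm=\E F_\xi(0,\pm n),\qquad G_n^\pm=\E G_\xi(0,\pm n).
\]
Let $r_\xi$ be the quenched probability that the excursion from $0$ during which the walk dies lies to the right of $0$. Put $\rho_+=\E r_\xi$ and $\rho_-=1-\rho_+$. All these quantities depend on $\theta$.

\begin{prop}\label{laplace}
The limit $\Lambda_+=\Lambda_+(\theta)$ exists, and for every $n\ge1$,
\begin{gather}
\rho_+e^{-n\Lambda_+}\le F_n^+\le e^{-n\Lambda_+}\le G_n^+\le\rho_+^{-1}e^{-n\Lambda_+},\label{key}\\
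\rho_+\ge(1-G_n^-)^2\,G_{2n}^+.\label{key2}
\end{gather}
\end{prop}

\begin{proof}
We have $F_\xi(0,n+k)=F_\xi(0,n)F_\xi(n,n+k)$, so $F^+$ is supermultiplicative by the Harris inequality. Thus $\Lambda_+$ exists, is finite, and satisfies $F_n^+\le e^{-n\Lambda_+}$. Since $T_n\ge n$, we have $\Lambda_+\ge\theta$. Next, $G_\xi(0,n+k)\le G_\xi(0,n)G_\xi(n,n+k)$, and the two factors are independent. So $G^+$ is submultiplicative.

Consider the first excursion from $0$. The probabilities that it goes left, respectively right, and does not come back alive are
\[
\beta_-=(1-\omega_0)\big(1-e^{-\theta}F_\xi(-1,0)\big),\qquad \beta_+=\omega_0\big(1-e^{-\theta}F_\xi(1,0)\big).
\]
Hence $r_\xi=\beta_+/(\beta_++\beta_-)$ is positive and decreasing. Let $p$ be the probability that the excursion reaches $n$ alive. Let $q$ be the probability that it goes right and dies before hitting $\{0,n\}$. Then $p+q\ge\beta_+$. By renewal at $0$,
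\[
G_\xi(0,n)=\frac p{p+q},\qquad F_\xi(0,n)=\frac p{p+q+\beta_-}\ge r_\xi\,G_\xi(0,n).
\]
The Harris inequality gives $\rho_+G_n^+\le F_n^+\le G_n^+$. So $G^+$ also has exponential rate $\Lambda_+$, and submultiplicativity gives $G_n^+\ge e^{-n\Lambda_+}$. This proves \eqref{key}.

Let $\pi$ be the quenched probability of reaching $n$ alive from $0$ before visiting $-n$. Let $g\ge G_\xi(-n,n)$ be the probability of reaching $n$ alive from $0$ for the walk reflected at $-n$. Splitting according to whether $-n$ is visited, we get $g\le\pi+G_\xi(0,-n)G_\xi(-n,n)$. Thus $\pi\ge(1-G_\xi(0,-n))G_\xi(-n,n)$. A walk that reaches $n$ alive and then fails to return to $0$ alive dies on the right. Therefore
\[
r_\xi\ge\big(1-G_\xi(0,-n)\big)\,G_\xi(-n,n)\,\big(1-G_\xi(n,0)\big).
\]
The three factors are decreasing, and \eqref{key2} follows.
\end{proof}

\begin{corr}\label{compare}
Let $0<\theta\le1$.
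\begin{enumerate}
\item[(a)] For fixed $A\geq 1$, if $\Lambda_+(\theta)\le A\Lambda_-(\theta)$, then $\rho_+(\theta)\ge c$.
\item[(b)] For fixed $\eta\in(0,1)$, if $\rho_+(\theta)\ge\eta$, then $\Lambda_+(\theta)\le C\Lambda_-(\theta)$.
\end{enumerate}
\end{corr}

\begin{proof}
Note that $\Lambda_+(\theta)\le\Lambda_+(1)$.

(a) We may assume $\rho_-\ge1/2$. For $n=\lceil\log4/\Lambda_-\rceil$, the mirror image of \eqref{key} gives $G_n^-\le1/2$. Then \eqref{key2} gives $\rho_+\ge\frac14e^{-2n\Lambda_+}\ge c$.

(b) Choose $B$ with $1-e^{-B}/\eta\ge(1-\eta)^{1/4}$, and put $n=\lceil B/\Lambda_+\rceil\le C/\Lambda_+$. By \eqref{key} and the mirror image of \eqref{key2},
\[
1-\eta\ge\rho_-\ge(1-\eta)^{1/2}e^{-2n\Lambda_-}.
\]
Hence $\Lambda_-\ge c/n$.
\end{proof}

\subsection{Reduction to the potential}

Let $i\le j$. By the gambler's ruin formula, an excursion from $i$ reaches $j+1$ with probability at most
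\begin{equation}\label{ruin}
e^{V_i}\Big/\sum_{k=i}^je^{V_k}\le e^{V_i-V_j}.
\end{equation}
The mean number of visits to $i$ made alive is at most $1/(1-e^{-\theta})$. On the other hand, the usual formula for birth and death chains gives
\[
E_\xi H_n=\sum_{j=0}^{n-1}\Big(1+2\sum_{i=0}^{j-1}e^{V_j-V_i}\Big)\le n^2e^{V_{n-1}^\#}.
\]
Together with Jensen's inequality, these facts show that, for $\theta\le1$,
\begin{equation}\label{quenched}
\exp\big(-\theta n^2e^{V^\#_{n-1}}\big)\le G_\xi(0,n)\le2\theta^{-1}e^{-V^\#_{n-1}}.
\end{equation}
The same bounds hold for $G_\xi(n,0)$, with $(-V)^\#_{n-1}$ in place of $V^\#_{n-1}$.

\begin{prop}\label{rho}
Under Assumption \ref{A1}, $\liminf_{\theta\to0}\rho_+(\theta)>0$.
\end{prop}

\begin{proof}
If $\xi_0=0$ a.s., then $\rho_+=1/2$. Otherwise let $h=\log(1/\theta)$ be large, and let $D$ be the event that the first $16$ moves at level $h/8$ are negative. By Lemma \ref{exit}, $\P(D)\ge c$. On $D$ we have $V_{\sigma_{16}}<-2h$ and $V^\#_{\sigma_{16}}\le h/4$. Let $n$ be an integer median of $\sigma_{16}$ given $D$. Then $n\le Ch^2$ by \eqref{exittime}, and
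\[
\P\big((-V)^\#_n>2h\big)\ge c,\qquad Q_{3n}(3h/4)\ge Q_n(h/4)^3\ge c.
\]
By \eqref{quenched}, $1-G_{n+1}^-\ge c$ and $G^+_{2n+2}\ge c$. Now apply \eqref{key2}.
\end{proof}

\begin{prop}\label{tails}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. For large $t$, put $\lambda=\lambda(\log t)$ and $\ell=\log(1/\lambda)$. Then, for all $t'\in[\lambda t,t/\lambda]$,
\begin{align}
\P(H_n\le t')&\le Ce^{-n\lambda(1-C/\ell)}&&\text{for all }n\ge1,\label{up}\\
\P(T_n\le t')&\ge ce^{-n\lambda}&&\text{for }1\le n\le\ell/\lambda.\label{low}
\end{align}
Moreover,
\begin{equation}\label{slow}
\lambda(\log 2t)=\lambda\,(1+O(1/\ell)).
\end{equation}
\end{prop}

\begin{proof}
Let $h=\log t$. We first show that
\begin{equation}\label{link}
|\Lambda_+(\theta)-\lambda|\le C\lambda/\ell\qquad\text{whenever }|\log(1/\theta)-h|\le\ell^2.
\end{equation}
Put $k=\lceil1/\lambda\rceil$, $N=\lceil\gamma\ell/(2\lambda)\rceil$ and $w=3\ell^2$. Then $e^{-N\lambda}\asymp\lambda^{\gamma/2}$, while the error term in Lemma \ref{smooth} is $O(\ell^2\lambda^\gamma)$. That lemma and Proposition \ref{mult} give
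\begin{align*}
Q_N(h+w)&\le Q_{N-k}(h)+C\ell^2\lambda^\gamma\le Ce^{-N\lambda},\\
Q_N(h-w)&\ge Q_{N+k}(h)-C\ell^2\lambda^\gamma\ge ce^{-N\lambda}.
\end{align*}
The second line forces $h\ge w$. So every $\theta$ in \eqref{link} is at most $e^{-2h/3}$, and $\rho_+(\theta)\ge c$ by Proposition \ref{rho}. Since $2\log(N+1)\le\ell^2$, \eqref{quenched} yields
\[
e^{-1}Q_N(h-w)\le G^+_{N+1}\le Q_N(h+w)+2e^{-2\ell^2}.
\]
Thus $e^{-(N+1)\Lambda_+(\theta)}\asymp G^+_{N+1}\asymp e^{-N\lambda}$ by \eqref{key}. This proves \eqref{link}.

The bound \eqref{up} follows from $\P(H_n\le t')\le e\,G_n^+$ with $\theta=1/t'$. The bound \eqref{low} follows from $\P(T_n\le t')\ge F_n^+-e^{-\theta t'}$ with $\theta=1/(\lambda t')$, because $e^{-1/\lambda}=o(\lambda)$ and $e^{-n\lambda}\ge\lambda$. For \eqref{slow}, apply \eqref{link} at $t$ and at $2t$, both times with $\theta=1/t$.
\end{proof}

\subsection{Fast crossings}

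The functions $\Lambda_\pm$ are positive and non-decreasing, and they are concave by H\"older's inequality. Hence
\begin{equation}\label{concave}
\Lambda_\pm(w\theta)\le\max(1,w)\Lambda_\pm(\theta)\qquad(w>0).
\end{equation}
It follows that, for every $u>0$,
\begin{equation}\label{order}
\frac u{\Lambda_\pm(u/t)}\le\inf_{\theta>0}\frac{\theta t+u}{\Lambda_\pm(\theta)}\le\frac{2u}{\Lambda_\pm(u/t)}.
\end{equation}
In particular $m_\pm\le\psi_\pm\le2L_\pm m_\pm$, so $L_\pm\sim\log_2\psi_\pm$ when $\psi_\pm\to\infty$. We also have $m_\pm(t)\le t$.

For $w\ge1$, \eqref{concave} and the concavity of $x\mapsto\log_2(e^e+x)$ give $L_\pm(wt)\le wL_\pm(t)$. Therefore
\begin{equation}\label{regular}
\psi_\pm(t)\le\psi_\pm(wt)\le w\,\psi_\pm(t),
\end{equation}
and $\psi_\pm$ are continuous. Finally, $F_n^++F_n^-\ge\E e^{-\theta(T_n\wedge T_{-n})}\to1$ as $\theta\to0$, for every $n$. By \eqref{key}, $\min(\Lambda_+,\Lambda_-)$ tends to $0$ with $\theta$. Hence $\psi(t)\to\infty$.

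\begin{prop}\label{cross}
Fix $A\ge1$ and $\delta\in(0,1/6)$. Write $L=L_+(t)$ and
\[
\theta_0=L/t,\qquad y=\lceil1/\Lambda_+(\theta_0)\rceil,\qquad d=\lceil(1-6\delta)\psi_+(t)\rceil.
\]
If $\psi_+(t)$ is large enough and $\Lambda_+(\theta_0)\le A\Lambda_-(\theta_0)$, then
\[
\P(T_{2y}\le\delta t)\ge c,\qquad \P\big(T_d\le(1-\delta)t,\ T_d<T_{-y}\big)\ge e^{-(1-\delta)L}.
\]
\end{prop}

\begin{proof}
Since $\psi_+(t)$ is large, $t$ and $L$ are large and $\theta_0$ is small. Let $\theta=w\theta_0$ with $w\in[\delta,1/\delta]$. By \eqref{concave}, $\Lambda_+(\theta)\le(A/\delta)\Lambda_-(\theta)$ and $y\Lambda_-(\theta)\ge\delta/A$. Corollary \ref{compare} gives $\rho_+(\theta)\ge c$. The first claim follows, because
\[
\P(T_{2y}\le\delta t)\ge\rho_+(\theta_0)e^{-2y\Lambda_+(\theta_0)}-e^{-\delta L}.
\]

\emph{One block.} Put $K=\lceil3/\delta\rceil$ and $b=\lfloor(1-4\delta)\psi_+(t)/K\rfloor$. Let $\tau=T_b$ if $T_b<T_{-y}$, and $\tau=\infty$ otherwise. A walk that visits $-y$ first must pass through $0$ again to reach $b$, so
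\[
F_\xi(0,b)\le E_\xi e^{-\theta\tau}+F_\xi(0,-y)F_\xi(0,b).
\]
By definition, $\psi_+(t)\Lambda_+(\theta)\le(1+w)L$. The Harris inequality and \eqref{key} now give
\begin{equation}\label{block}
\E e^{-\theta\tau}\ge(1-F_y^-)F_b^+\ge c\exp\big(-(1-4\delta)(1+w)L/K\big).
\end{equation}
Let $B=(1-3\delta)(1+w)L/K$. If $\P(\tau\le s)\le e^{\theta s-B}$ held for all $s\ge0$, we would have
\[
\E e^{-\theta\tau}\le\int_0^\infty\theta\min(e^{-B},e^{-\theta s})\,ds=(1+B)e^{-B}.
\]
This contradicts \eqref{block} for large $L$, uniformly in $w$. So for every $w\in[\delta,1/\delta]$ there is a point $(u_w,v_w)\in\R_+^2$ such that
\begin{equation}\label{points}
\P(\tau\le u_wt/K)=e^{-v_wL/K},\qquad wu_w+v_w\le(1-3\delta)(1+w).
\end{equation}

\emph{Mixing the blocks.} We claim that the convex hull of these points meets $(-\infty,1-\delta)^2$. If not, the separation theorem gives $p,q\ge0$ with $p+q=1$ and $pu_w+qv_w\ge1-\delta$ for all $w$. Let $w$ be $p/q$ truncated to $[\delta,1/\delta]$. Then \eqref{points} gives $pu_w+qv_w\le(1-3\delta)(1+\delta)<1-\delta$, a contradiction.

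By Carath\'eodory's theorem, there are $w_1,w_2,w_3$ and convex weights $p_1,p_2,p_3$ with $\sum p_iu_{w_i}<1-\delta$ and $\sum p_iv_{w_i}<1-\delta$. Form a list in which $w_i$ occurs $\lfloor Kp_i\rfloor$ times. It has at least $K-3$ terms. If the $j$th term is $w$, require the walk, upon first reaching $(j-1)b$, to reach $jb$ within time $u_wt/K$ without visiting $(j-1)b-y$.

The quenched probability of each requirement is decreasing. By the Markov property and the Harris inequality, all of them hold with probability at least $e^{-(1-\delta)L}$. In that case the walk reaches $(K-3)b\ge d$ by time $(1-\delta)t$ without visiting $-y$.
\end{proof}

\section{Proofs of the theorems}

We use Schumacher's embedding \cite{Sc}, recalled in \cite[Section 5.3]{Si}. Let $\mu_0=0$, and let $\mu_{k+1}$ be the first time after $\mu_k$ at which $|X-X_{\mu_k}|=1$. Given $\xi$, the sequence $(X_{\mu_k})$ has the law of $Z$, and the increments of $\mu$ are i.i.d. with mean $1$. We take $Z_k=X_{\mu_k}$. Then
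\begin{equation}\label{embed}
\mu_k/k\to1\ \text{a.s.},\qquad |X_t-Z_k|\le1\ \text{ for }\mu_k\le t\le\mu_{k+1}.
\end{equation}
In view of \eqref{regular}, it suffices to prove Theorems \ref{T1} and \ref{T2} for $Z$.

We also use the Kochen--Stone lemma \cite{KS} in the following form. If $\Sigma_N=\sum_{k\le N}\P(A_k)\to\infty$ and $\sum_{k<l\le N}\P(A_k\cap A_l)\le C(\Sigma_N^2+\Sigma_N)$, then $\P(A_k\text{ i.o.})>0$.

\subsection{Proof of Theorem \ref{T1}}

Under Assumption \ref{A1}, Proposition \ref{rho} and Corollary \ref{compare}(b) give
\begin{equation}\label{dom}
\Lambda_+(\theta)\le C\Lambda_-(\theta)\qquad\text{for small }\theta.
\end{equation}
In particular $\psi_+\to\infty$ in part (ii).

\emph{Upper bounds.} Suppose that $\psi_+\to\infty$, and fix $\delta>0$. Choose $\theta$ with $\theta t+L_+(t)\le(1+\delta)\psi_+(t)\Lambda_+(\theta)$. For $n\ge(1+\delta)^2\psi_+(t)$, \eqref{key} gives
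\[
\P(T_n\le t)\le e^{\theta t-n\Lambda_+(\theta)}\le e^{-(1+\delta)L_+(t)}.
\]
Choose $s_k$ with $\psi_+(s_k)=(1+\delta)^k$, so that $L_+(s_k)\sim\log k$. The Borel--Cantelli lemma and monotonicity give $\limsup Z_t/\psi_+(t)\le(1+\delta)^3$ a.s.

If $\psi_+$ is bounded, then $\Lambda_+(0+)>0$ and $\P(T_n<\infty)\le e^{-n\Lambda_+(0+)}$. In that case $\sup Z<\infty$ a.s. Since $\psi\to\infty$, these facts and their mirror images give the upper bounds in (i) and (ii).

\emph{Choice of a direction.} Let $\chi=\psi$ in case (i) and $\chi=\psi_+$ in case (ii). Now choose $s_k$ with $\chi(s_k)=k^{2k}$. Let $\mathcal K$ be the set of large $k$ with $\psi_+(s_k)=\chi(s_k)$. Passing to the mirror image in case (i) if needed, we may assume that $\sum_{k\in\mathcal K}1/k=\infty$.

We check the hypothesis of Proposition \ref{cross} at $t=s_k$, $k\in\mathcal K$. In case (ii) it follows from \eqref{dom}. In case (i), suppose first that $L_-\ge L_+/2$. Then \eqref{order} gives
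\[
\frac{L_+}{2\Lambda_-(\theta_0)}\le\psi_-\le\psi_+\le\frac{2L_+}{\Lambda_+(\theta_0)}.
\]
If $L_-<L_+/2$, then $m_-\le\exp\sqrt{\log(e^e+m_+)}\le m_+/L_+$, and so
\[
1/\Lambda_-(\theta_0)\le m_-\le m_+/L_+\le1/\Lambda_+(\theta_0).
\]
Either way the hypothesis holds with $A=4$.

\emph{Lower bounds.} Fix $\delta\in(0,1/6)$. Let $y_k,d_k$ be the integers of Proposition \ref{cross} at $t=s_k$, and put $n_k=2y_k+d_k$. Let $q_k$ be the second probability in that proposition. Since $L_+(s_k)\sim\log k$, we have $q_k\ge1/k$. By \eqref{order}, $y_l>n_k$ for $k<l$ in $\mathcal K$.

Let $A_k$ be the event that $T_{2y_k}\le\delta s_k$ and that the walk then reaches $n_k$ within time $(1-\delta)s_k$ without visiting $y_k$. By the Markov property and the Harris inequality, $\P(A_k)\ge cq_k$.

Now $P_\xi(A_k)$ depends only on $(\xi_x)_{x<n_k}$. The quenched probability of the second requirement in $A_l$, for the walk started at $2y_l$, depends only on $(\xi_x)_{x>y_l}$. Hence, for $k<l$ in $\mathcal K$,
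\[
\P(A_k\cap A_l)\le\P(A_k)\,q_l\le C\,\P(A_k)\P(A_l).
\]
Therefore $\P(A_k\text{ i.o.})>0$. On $A_k$, the walk reaches $(1-6\delta)\chi(s_k)$ by time $s_k$. So the event $\{\limsup Z_t/\chi(t)\ge1-6\delta\}$ has positive probability. By \eqref{regular}, Lemma \ref{01} applies to it, and its probability is $1$. Letting $\delta\to0$ completes the proof.\qed

\subsection{Proof of Theorem \ref{T2}}

For $j\ge1$, put $N_j=\lceil\exp\exp(j^8)\rceil$ and $M_j=N_{j+1}$. Let
\[
\P(\xi_0=M_j)=2/N_j,\qquad\P(\xi_0=-M_j)=1/N_j,
\]
with the remaining mass at $0$. Below, $j$ is large.

With probability at least $c$, exactly one of $\xi_1,\dots,\xi_{N_j}$ has modulus at least $M_j$, and it has a prescribed sign. The others contribute at most $N_j^2<M_j$ in absolute value. So $V_{N_j}$ takes each sign with probability at least $c$. Hence $V$ oscillates, and $Z$ is recurrent \cite{So}.

\emph{The walk is slow to the right.} The variable $\xi_0\mathbf 1_{\{|\xi_0|\le M_j\}}$ has a mean $\nu_j\in[M_j/N_j,M_j]$. Its absolute mean is $3\nu_j$, and its variance is at most $3M_j\nu_j\le3N_j\nu_j^2$. Put
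\[
K_j=\lfloor N_{j+1}/j^2\rfloor,\qquad n_j=4j^2N_j,\qquad h_j=\nu_jK_j/4.
\]
Outside an event of probability $O(j^{-2})$, we have, for all $|x|\le K_j$,
\begin{equation}\label{linear}
|\xi_x|\le M_j,\qquad|V_x-\nu_jx|\le\tfrac12\nu_j\max(|x|,j^2N_j).
\end{equation}
Here we applied the H\'ajek--R\'enyi inequality \cite{Pe} to the truncated steps. It states that a centered walk $W$ with step variance $v$ satisfies $\P(\exists k:|W_k|>b_k)\le v\sum_kb_k^{-2}$ for positive non-decreasing $(b_k)$.

When \eqref{linear} holds, $V_{n_j-1}-\max_{-K_j\le x\le0}V_x\ge\nu_jj^2N_j\ge M_j$. The gambler's ruin formula then gives $P_\xi(T_{n_j}<T_{-K_j})\le K_je^{-M_j}$. Also $V_{-K_j}\le-2h_j$. By \eqref{ruin}, the walk started at $-K_j$ reaches $1$ within time $e^{h_j}$ with probability at most $e^{-h_j}$. By the Borel--Cantelli lemma,
\begin{equation}\label{slowright}
T_{n_j}>e^{h_j}\quad\text{for all large }j,\ \text{a.s.}
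\end{equation}

\emph{The function $\psi_+$ is larger.} Take $t=e^{h_j}$, $\theta=t^{-1/2}$ and $n=\lfloor K_j/200\rfloor$. Markov's inequality for the truncated steps shows that $\sum_{x=1}^{2n}|\xi_x|\le h_j/4$ with probability at least $1/3$. Since $h_j\ge K_j/4$, \eqref{quenched} gives $G_n^+\ge G_{2n}^+\ge c$.

With probability at least $cj^{-2}$, one of $\xi_1,\dots,\xi_{n-1}$ equals $-M_{j+1}$. Since $M_{j+1}\ge h_j$, the mirror image of \eqref{quenched} gives $1-G_n^-\ge cj^{-2}$. By \eqref{key} and \eqref{key2},
\[
e^{-n\Lambda_+(\theta)}\ge\rho_+G_n^+\ge cj^{-4}.
\]
Thus $\Lambda_+(\theta)\le Cj^3/N_{j+1}$. It follows that $j^8\le L_+(t)\le\sqrt t$, and \eqref{order} yields
\[
\psi_+(e^{h_j})\ge L_+(t)/\Lambda_+(\theta)\ge cj^5N_{j+1}.
\]
For $e^{h_j}\le s\le e^{h_{j+1}}$, \eqref{slowright} gives $Z_s<n_{j+1}\le Cj^{-3}\psi_+(s)$. The upper limit is therefore at most $0$, and it equals $0$ by recurrence.\qed

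\subsection{Proof of Theorem \ref{T3}}

Consider the events
\begin{align*}
\mathcal E_1&=\{\text{for every }j\ge1,\ T_{n+j}\le t_n/j\text{ for infinitely many }n\},\\
\mathcal E_2&=\{\text{for some }j\ge1,\ T_{n-j}\le jt_n\text{ for infinitely many }n\}.
\end{align*}
If $t<t_n$, then $\phi(t)<n$; and if $\phi(t)<n$, then $t\le t_n$. Together with \eqref{embed}, this shows that, up to null sets,
\[
\mathcal E_1\subset\{Y_t>\phi(t)\text{ i.o.}\}\subset\mathcal E_2.
\]
Since $t_n\to\infty$, Lemma \ref{01} applies to $\mathcal E_1$. So it suffices to show that $\P(\mathcal E_2)=0$ when the series converges, and that $\P(\mathcal E_1)>0$ when it diverges. Put $u_n=n\lambda_n$, and note that $\lambda_n$ decreases to $0$.

Suppose first that $\liminf u_n<\infty$. Since $u_i\le2u_n$ for $n\le i\le2n$, the series diverges. By \eqref{low}, the event $\{T_{n+\lceil1/\lambda_n\rceil}\le\lambda_nt_n\}$ has probability at least $c$ for infinitely many $n$. Hence $\P(\mathcal E_1)>0$. From now on, assume that $u_n\to\infty$.

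\emph{A subsequence.} Starting from a large $n_0$, define
\[
a_k=\lambda_{n_k},\qquad n_{k+1}=n_k+\lceil1/a_k\rceil,\qquad v_k=n_ka_k.
\]
Thus $1\le(n_{k+1}-n_k)a_k\le2$. Let $n_k\le n<n_{k+1}$. The function $x\mapsto xe^{-nx}$ decreases on $[1/n,\infty)$, so $\lambda_ne^{-u_n}\ge a_ke^{-v_k-2}$. Also $\lambda_n\le a_k$ and $u_n\ge n_ka_{k+1}\ge v_{k+1}-2$. Therefore
\[
ce^{-v_k}\le\sum_{n_k\le n<n_{k+1}}\lambda_ne^{-u_n}\le Ce^{-v_{k+1}}.
\]
So the series of the theorem converges if and only if $\sum e^{-v_k}$ does.

Call $k$ \emph{regular} if $v_k+2\le\log(1/a_k)$. If $k$ is not regular, then $v_k+2>\log n_k-\log v_k$, so $v_k\ge\frac12\log n_k$. In that case
\[
e^{-v_k/2}\le\frac{n_{k+1}-n_k}{n_k}\,v_ke^{-v_k/2}\le C(n_{k+1}-n_k)\,n_k^{-9/8}.
\]
As $n_{k+1}\le2n_k$, we conclude that
\begin{equation}\label{irregular}
\sum_{k\text{ not regular}}e^{-v_k/2}<\infty.
\end{equation}

\emph{Convergent case.} Fix $j$. If $T_{n-j}\le jt_n$ for some $n\in(n_{k-1},n_k]$, then $T_{n_{k-1}-j}\le jt_{n_k}$. For large $k$ we have $(n_{k-1}-j)a_k\ge v_k-3$. By \eqref{up}, this event has probability at most $Ce^{-v_k}$ if $k$ is regular, and at most $Ce^{-v_k/2}$ otherwise. By \eqref{irregular} and the Borel--Cantelli lemma, $\P(\mathcal E_2)=0$.

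\emph{Divergent case.} For regular $k$, let $A_k=\{T_{n_{k+1}}\le a_kt_{n_k}\}$. Then $\{A_k\text{ i.o.}\}\subset\mathcal E_1$. Proposition \ref{tails} gives $\P(A_k)\asymp e^{-v_k}$, so $\sum\P(A_k)=\infty$ by \eqref{irregular}. Let $k<l$ be regular. Since $n_{l+1}-n_{k+1}\ge n_l-n_k$, \eqref{pair} and \eqref{up} give
\[
\P(A_k\cap A_l)\le Ce^{-v_k-(n_l-n_k)a_l}=Ce^{-v_l-n_k(a_k-a_l)}.
\]
Every pair falls into at least one of three classes.
\begin{enumerate}
\item $n_ka_l\le1$. The bound is then at most $Ce^{-v_k-v_l}$.
\item $a_l\ge a_k/2$. Then $(n_l-n_k)a_l\ge(l-k)/2$. For fixed $k$, the sum over these $l$ is at most $Ce^{-v_k}$.
\item $a_k>2a_l>2/n_k$. The bound is at most $Ce^{-v_l}e^{-n_ka_k/2}$. Since $x\mapsto xe^{-n_kx/2}$ decreases on $[2/n_k,\infty)$,
\[
e^{-n_ka_k/2}\le(n_{k+1}-n_k)a_ke^{-n_ka_k/2}\le2(n_{k+1}-n_k)a_le^{-n_ka_l}.
\]
For fixed $l$, the sum of the right side over $k<l$ is at most $2e^2\sum_{n\geq 1}a_le^{-na_l}\le C$. So these pairs contribute at most $Ce^{-v_l}$.
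\end{enumerate}
The Kochen--Stone lemma now gives $\P(\mathcal E_1)>0$.\qed

\subsection{Proof of Theorem \ref{T4}}

Put $R(t)=1/\lambda(\log t)$. This function increases to infinity. By \eqref{slow}, there are increasing sequences $(s_j)$ such that $R_j=R(s_j)$ satisfies
\begin{equation}\label{geo}
1<\liminf R_{j+1}/R_j\le\limsup R_{j+1}/R_j<\infty.
\end{equation}

\begin{lemm}\label{condense}
Suppose that Assumptions \ref{A1} and \ref{A2} and \eqref{geo} hold. Let $f\ge1$ be non-decreasing, and put $f_j=f(s_j)$. Then $\P(Y_t>f(t)R(t)\text{ i.o.})$ is $0$ if $\sum f_je^{-f_j}<\infty$, and $1$ otherwise.
\end{lemm}

\begin{proof}
Let $f^*=3\log_2R$. Its series converges, because $\log R_j\asymp j$. Once the lemma is known for $f^*$, replacing $f$ by $f\wedge f^*$ changes neither the probability nor the nature of the series. So we may assume that $f\le f^*$ for large $t$.

Apply Theorem \ref{T3} with $\phi=fR$, so that $u_n=n/R(t_n)$. If $f$ is bounded, then $u_n\le\phi(2t_n)/R(t_n)$ is bounded, and both series diverge. Assume now that $f\to\infty$.

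Let $I_j$ be the set of integers in $(f_jR_j,f_{j+1}R_{j+1}]$. For $n\in I_j$, we have $t_n\in[s_j,s_{j+1}]$ and $f_jR(t_n/2)\le n\le f_{j+1}R(2t_n)$. By \eqref{slow} and the bound $f\le f^*$, for large $j$,
\[
f_j-1\le u_n\le f_{j+1}+1.
\]
The terms of the series in Theorem \ref{T3} are comparable to $u_ne^{-u_n}/n$. By \eqref{geo}, their sum over $I_j$ is at least $cf_{j+1}e^{-f_{j+1}}$.

For the upper bound, the $n\in I_j$ with $n\le f_jR_{j+1}$ contribute at most $Cf_je^{-f_j}$. For the others, $\lambda_n\ge1/R_{j+1}\ge1/n$. They contribute at most
\[
C\sum_{n>f_jR_{j+1}}R_{j+1}^{-1}e^{-n/R_{j+1}}\le Ce^{-f_j}.
\]
So the two series converge together.
\end{proof}

For (i), take $f=\kappa\log_2R$ for large $t$. Then $f_j=\kappa\log j+O(1)$, and the series converges exactly when $\kappa>1$.

For (ii), \eqref{lam} shows that $\lambda$ is regularly varying with index $-\alpha$. So $s_j=\exp(e^j)$ satisfies \eqref{geo}. The function $fe^{-f}$ is non-increasing, and $\int_{s_j}^{s_{j+1}}dt/(t\log t)=1$. The series and the integral therefore converge together. For $f=\log_3t+\kappa\log_4t$, they converge exactly when $\kappa>2$.

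For (iii), the case of bounded $f$ follows from (ii). Otherwise, as in the lemma, we may assume that $K^\#f\le3\log_3t$. By Proposition \ref{stable}, $f(t)\log^\alpha t$ lies between $(K^\#f(t)-1)R(t)$ and $(K^\#f(t)+1)R(t)$ for large $t$. Apply (ii) to both bounds.\qed

\section{Comments}

\subsection{The potential at the origin}
In \cite{Si} the potential vanishes on $(-1,1)$, which amounts to replacing the single variable $\xi_0$ by $0$. Our results remain valid for that model whenever $\P(\xi_0\ge0)$ and $\P(\xi_0\le0)$ are positive. This includes the setting of \cite{Si}.

Indeed, the probability of an increasing path event in the modified model lies between its conditional probabilities given $\xi_0\ge0$ and given $\xi_0\le0$. So a monotone event of probability $0$ or $1$ keeps that probability. This applies to $\mathcal E_1$ and $\mathcal E_2$ as used above, and to the events $\{\limsup(\pm Z_t)/\chi(t)\ge x\}$, which are trivial by Lemma \ref{01}.

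\subsection{Slowly varying tails}
Let $\xi_0$ be symmetric, with $p(h)=\P(\xi_0>h)$ slowly varying. No stable law attracts $V$, but Theorem \ref{T4}(i) is still explicit. Clearly $Q_n(h)\le(1-p(h))^n$. On the other hand,
\[
Q_n(h)\ge\P\Big(\sum_{i=1}^n\xi_i^+\le h\Big)\ge(1-p(h))^n-\frac nh\,\E(\xi_0^+;\xi_0\le h).
\]
Take $n=\lfloor A/p(h)\rfloor$. By Karamata's theorem, the right side tends to $e^{-A}$ as $h\to\infty$. Using Proposition \ref{mult} and letting $A\to\infty$, we get $\lambda(h)\sim p(h)$. For example, if $p(h)\sim(\log h)^{-\beta}$ with $\beta>0$, then
\[
\limsup_{t\to\infty}\frac{Y_t}{(\log_2t)^\beta\log_4t}=1\qquad\text{a.s.}
\]
The triple logarithm of \eqref{singh} is thus replaced by a fourfold one.

\subsection{Remaining cases}
We have not determined the one-sided normalization for recurrent environments that violate Assumption \ref{A1}. Theorem \ref{T2} shows only that it can differ from $\psi_+$. Nor do we obtain an integral test without Assumption \ref{A2}. That case includes ballistic walks, whose upper functions are not governed by the largest rise of the potential.

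\end{document}
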